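\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bB}{\mathbf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
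\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp decay of the quasilinear Maxwell system]{Sharp decay of the quasilinear Maxwell system caused by a smooth conductivity under geometric control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the anisotropic quasilinear Maxwell system in a smooth bounded cavity with perfectly conducting walls. The conductivity is $\sigma=s\sigma_0$, where $\sigma_0$ is positive definite and $s\ge0$ is an arbitrary smooth function such that every optical ray reaches $\{s>0\}$ within a fixed time. Nothing is assumed on the way $s$ vanishes. We show that small, regular, charge-free initial fields lead to global solutions whose $L^2$-norm is $O(t^{-3/4+\eta})$ for each $\eta>0$, and that the exponent $3/4$ is optimal. The wave part of the solution is controlled by an observability estimate which allows for conical refraction and reflections. The electrostatic part has no spectral gap. It is handled by an almost uniform maximum bound for degenerate elliptic problems, derived from semialgebraic geometry.
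\end{abstract}

\maketitle

\section{Introduction}

In a medium with an instantaneous nonlinear response, the electromagnetic fields solve a quasilinear hyperbolic system. Waves cannot disperse in a bounded cavity, and so one relies on losses to obtain global solutions, even for small data. Lasiecka, Pokojovy and Schnaubelt \cite{LPS} treated a conductivity $\sigma$ which is uniformly positive on the whole domain, see \cite{PS} for damping at the boundary. Nutt and Schnaubelt \cite{NS2} recently allowed $\sigma$ to vanish in the interior. Their theorem rests on three hypotheses: $\sigma$ is bounded from below on its support, this support contains a collar of the boundary, and the coefficients admit a Morawetz multiplier. The present paper removes all three for smooth media. The last two are replaced by a geometric control condition, and the first one is dropped. The decay is then only polynomial in general, and we determine its exponent.

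\smallskip

On a smooth bounded domain $\Omega\subset\R^3$ with outer unit normal $\nu$, we treat the problem
\begin{equation}\label{eq:max}
\begin{aligned}
\pt\bD(x,E)&=\curl H-\sigma(x)E,&\quad \pt\bB(x,H)&=-\curl E,&\quad&t\ge0,\ x\in\Omega,\\
E\times\nu&=0\ \text{ on }\partial\Omega,& (E,H)(0)&=(E_0,H_0).
\end{aligned}
\end{equation}
The material laws $\bD$ and $\bB$ are nonlinear. Their linearizations $\eps(x)$ and $\mu(x)$ at $0$ are arbitrary smooth, symmetric, positive definite matrices. The conductivity is $\sigma=s\sigma_0$ with a positive definite matrix $\sigma_0(x)$ and any function $0\le s\in C^\infty(\R^3)$. We suppose that all optical rays meet $\omega=\{s>0\}$ in a fixed time. The hypotheses are listed as (H) in Section~\ref{sec:setting}. Theorem~\ref{thm:main} says that small, sufficiently regular initial fields without charges yield global solutions satisfying
\begin{equation}\label{eq:rate}
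\|(E,H)(t)\|_{L^2}\le C_\eta(1+t)^{-\frac34+\eta}\qquad\text{for every }\eta>0.
\end{equation}
By Theorem~\ref{thm:sharp}, the left-hand side need not be $o(t^{-3/4})$, even for a linear, homogeneous and isotropic medium. We do not recover the theorem of \cite{NS2} itself, since we exclude interfaces and initial charges, and we need many more derivatives of the data.

\smallskip

For the wave equation, geometric control implies exponential decay no matter how the damping vanishes, see \cite{BLR} and \cite{Leb}. The Maxwell system behaves differently because of the kernel of the curl. A gradient field supported where $s$ is small but positive relaxes arbitrarily slowly, and conduction creates charges even if there are none initially. Accordingly, exponential decay for the linear system with localized conductivity has been shown if $\sigma$ jumps from $0$ to a positive level. This is due to Phung \cite{Ph} for constant scalar $\eps$ and $\mu$ under geometric control, and to Nutt and Schnaubelt \cite{NS1} for anisotropic media with a collar and a multiplier. Strong stability and related properties of linear problems are studied in \cite{BER}, \cite{El}, \cite{NiS} and \cite{Wau}. We know of no earlier global existence result for \eqref{eq:max} with a conductivity which tends continuously to $0$. The rate \eqref{eq:rate} seems to be new also in the linear case.

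\smallskip

Our proof starts from an observability estimate for the linear anisotropic system under geometric control, Theorem~\ref{thm:obs}. The lack of a microlocal approach to such media was pointed out in \cite{NS2}. We use defect measures as in \cite{Leb} and \cite{BuL}. Since the characteristics have variable multiplicity, rays are defined by a differential inclusion, an idea found in \cite{Wak} for the Cauchy problem. See \cite{BDL} for observability with non-unique rays. At the boundary, a variant of the algebra of \cite{BaL} shows that there are no surface waves and allows us to exclude creeping rays.

Observability yields the linear rate $t^{-1/2}$, which is far too weak for the nonlinear problem. At time $t$ the electric field varies on the scale $t^{-1/2}$ near the zeros of $s$, so that the passage from $L^2$ to $L^\infty$ costs a factor $t^{3/4}$. We thus study the elliptic operator $\operatorname{div}(\lambda\eps+\sigma)\nabla$ as $\lambda\to0$. The central Lemma~\ref{lem:sup} bounds the relevant potentials by $\lambda^{-\eta}$ in $L^\infty$, for every smooth $s$. Its proof combines a level set argument with Yomdin's method of local polynomial approximation \cite{Yo} and a cell decomposition from \cite{KP}. This leads to \eqref{eq:rate}, which just fails to compensate the above loss. The missing gain comes from an $L^9$-estimate for complex $\lambda$, related to $L^p$-dissipativity \cite{CM}. High Sobolev norms are allowed to grow, at the rate dictated by the scale $t^{-1/2}$.

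Sections~\ref{sec:not} and \ref{sec:setting} fix the framework. Sections~\ref{sec:aux} and \ref{sec:obs} lead to the observability estimate and to first decay bounds. The curl-free part of the field is investigated in Section~\ref{sec:helm} and the growth of spatial derivatives in Section~\ref{sec:reg}. The final section contains the main theorems, and the appendix supplies the covering lemma.

\section{Notation}\label{sec:not}

The set $\Omega$ is open, bounded and connected with a $C^\infty$-boundary. We fix $d\in C^\infty(\overline\Omega)$ with $d>0$ in $\Omega$, and $d=0$ and $|\nabla d|=1$ on $\partial\Omega$. We write $\jt=1+t$, $D=-i\partial$, $\{a,b\}=\nabla_\xi a\cdot\nabla_xb-\nabla_xa\cdot\nabla_\xi b$, and $\|\cdot\|_q$ for the norm of $L^q$. The product $a\cdot b$ is bilinear. Constants hidden in $\lesssim$ are independent of time, of the solution, and of the parameters $h$ and $\lambda$ used below.

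\subsection*{Spaces and operators}
Let $A_0=\diag(\eps,\mu)$. We equip $X=L^2(\Omega)^6$ with the scalar product $\int A_0u\cdot\bar v\dd x$, write $\|\cdot\|$ for $L^2$-norms, and identify an electric field $E$ with $(E,0)\in X$. The operator
\[
\cM(E,H)=(\eps^{-1}\curl H,-\mu^{-1}\curl E),\qquad D(\cM)=H_0(\curl)\times H(\curl),
\]
is skew-adjoint and has a closed range $X_c$. The orthogonal projection $\Pi$ onto $\ker\cM=X_c^\perp$ acts separately on $E$ and $H$. The electric fields in $\ker\cM$ are the gradients of the elements of
\[
\cH_c=\{p\in H^1(\Omega)\mid p\text{ is locally constant on }\partial\Omega,\ p=0\text{ on the outer component}\}.
\]
By elliptic regularity, $\Pi$ is bounded on $H^k$, its electric part is bounded on $L^q$ for $1<q<\infty$, and
\begin{equation}\label{eq:divcurl}
\|(1-\Pi)u\|_{H^{k+1}}\lesssim\|\cM u\|_{H^k},\qquad u\in D(\cM).
\end{equation}
See Section~IX.1 of \cite{DL} and \cite{We}. In particular, $\cM$ has a compact inverse on $X_c$. We further set
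\[
\cC(E,H)=\sigma^{1/2}E,\qquad \cA=\cM-\cC^*\cC,\qquad \cB=\Pi\cC^*\cC\Pi,
\]
where $\cC\colon X\to L^2(\Omega)^3$, so that $\cC^*\cC u=\eps^{-1}\sigma E$. The linearization of \eqref{eq:max} is governed by the contraction semigroup $e^{t\cA}$.

\section{Problem setting}\label{sec:setting}

\subsection*{Assumptions on the coefficients}
We require that
\begin{equation}\label{eq:laws}
\begin{gathered}
\bD,\bB\in C^\infty(\overline\Omega\times\R^3,\R^3),\qquad \bD(x,0)=\bB(x,0)=0,\\
\partial_E\bD,\ \partial_H\bB\ \text{ are symmetric},\qquad \eps=\partial_E\bD(\cdot,0)>0,\quad\mu=\partial_H\bB(\cdot,0)>0\ \text{ on }\overline\Omega .
\end{gathered}
\end{equation}
The Kerr law is an example, but quadratic terms are admitted too. Moreover,
\begin{equation}\label{eq:sigma}
\sigma=s\sigma_0,\qquad 0\le s\in C^\infty(\R^3),\qquad 0<\sigma_0\in C^\infty(\overline\Omega,\R^{3\times3}_{\rm sym}),
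\end{equation}
and the set $\omega=\{x\in\overline\Omega\mid s(x)>0\}$ is not empty. As $s\ge0$, Taylor's formula yields Glaeser's inequality $|\nabla s|\lesssim s^{1/2}$ on bounded sets.

\subsection*{Assumptions on the initial values}
Let $N=5000$. (We make no attempt to optimize this number.) We take real $u_0=(E_0,H_0)\in H^{N+1}(\Omega)^6$ and put $\delta=\|u_0\|_{H^{N+1}}$. The compatibility conditions $\pt^kE(0)\times\nu=0$ are imposed for $k\le N$, where $\pt^kE(0)$ is computed from \eqref{eq:max}. The fields are \emph{charge-free} in the sense that
\begin{equation}\label{eq:charge}
\bD(\cdot,E_0)\in\curl H(\curl),\qquad \bB(\cdot,H_0)\in\curl H_0(\curl).
\end{equation}
For trivial topology this means that both fields are divergence-free and that $\bB\cdot\nu=0$ on $\partial\Omega$.

\subsection*{Existence of solutions}
We use the following result of Spitz \cite{Sp}. For small $\delta$ there is a unique maximal solution
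\[
u=(E,H)\in\bigcap\nolimits_{k=0}^{N+1}C^k\big([0,T_{\max}),H^{N+1-k}(\Omega)\big),
\]
which depends continuously on $u_0$ on compact time intervals. If $T_{\max}<\infty$, then $u$ leaves a fixed ball around $0$ in $L^\infty$ or it is unbounded in $W^{1,\infty}$. We write \eqref{eq:max} and \eqref{eq:charge} as
\begin{equation}\label{eq:v}
\pt v=\cA u,\qquad v(0)\in X_c,\qquad v=(\eps^{-1}\bD,\mu^{-1}\bB)=u+n.
\end{equation}
Here $n=(n_E(x,E),n_H(x,H))$ vanishes to second order at $u=0$.

\subsection*{The geometric control condition}
The real symmetric matrix $L(\xi)$ given by $L(\xi)(E,H)=(-\xi\times H,\xi\times E)$ satisfies $i\cM=A_0^{-1}L(D)$. The eigenvalues of $A_0(x)^{-1}L(\xi)$ are $0,0,\pm\lambda_1,\pm\lambda_2$ with $|\xi|\lesssim\lambda_1\le\lambda_2$. Let
\[
P(x,\xi)=L(\xi)-A_0(x),\qquad \Sigma=\{(x,\xi)\in\overline\Omega\times\R^3\mid\det P(x,\xi)=0\}.
\]
The set $\Sigma$ is compact, and $\ker P$ has dimension $1$ or $2$ on it. A \emph{polarization} at $(x,\xi)\in\Sigma$ is a vector $e=(E,H)\in\C^6$ with $Pe=0$ and $A_0e\cdot\bar e=1$. It determines the direction
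\[
\sH_e=2\Re(E\times\bar H)\cdot\nabla_x+\sum\nolimits_j(\partial_jA_0\,e\cdot\bar e)\,\partial_{\xi_j},\qquad\text{i.e.,}\quad\sH_ef=\{P,f\}e\cdot\bar e.
\]
If the eigenvalue $\lambda_*$ with $\lambda_*(x,\xi)=1$ has constant multiplicity near $(x,\xi)$, then $\sH_e$ is its Hamilton field $H_{\lambda_*}=\{\lambda_*,\cdot\}$. On an optic axis, the vectors $\sH_e$ describe conical refraction.

\begin{definition}\label{def:diff}
A point $(x,\xi)\in\Sigma$ with $x\in\partial\Omega$ is \emph{diffractive} if one of the conditions
\begin{itemize}
\item[(i)] $\dim\ker P(x,\xi)=1$, and the quartic $r\mapsto\det P(x,\xi+r\nu)$ has a double root at $0$ and two simple roots,
\item[(ii)] $\mu=\varkappa\eps$ near $x$ for a scalar function $\varkappa$,
\end{itemize}
holds, and if in addition $H_{\lambda_*}d=0<H_{\lambda_*}^2d$ at $(x,\xi)$.
\end{definition}

Let $\pi(x,\xi)=(x,\Theta(x)\xi)$ with $\Theta=(d+|\nabla d|^2)I-\nabla d\otimes\nabla d$. This matrix is invertible in $\Omega$ and is the tangential projection on $\partial\Omega$. Hence $\pi$ only forgets the normal momentum at the boundary. Its fibers in $\Sigma$ have at most four points.

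\begin{definition}\label{def:ray}
A polarization $e$ at $(x,\xi)$ is \emph{admissible} if $x\in\Omega$, or if $x\in\partial\Omega$, $\sH_ed=0$, and $(x,\xi)$ is not diffractive. A \emph{ray} is a Lipschitz curve $\gamma$ in $\pi(\Sigma)$ such that, for a.e.\ $t$, the derivative $\gamma'(t)$ is a convex combination of vectors $\sH_e\pi(x,\xi)$ with $\pi(x,\xi)=\gamma(t)$ and admissible $e$. The \emph{geometric control condition} holds if there is a time $T_0$ such that the $x$-component of each ray on $[0,T_0]$ meets $\omega$.
\end{definition}

\begin{remark}
a) If $\mu=\varkappa\eps$, a ray follows the geodesics of the optical metric in $\Omega$, keeps its tangential momentum when it hits $\partial\Omega$, and may glide along $\partial\Omega$ only at non-diffractive points. These are the rules for the rays in \cite{BLR}. In a birefringent medium a ray may also change its mode.

b) Assume as in \cite{NS2} that $\omega$ contains a collar of $\partial\Omega$ and that $\tilde A=A_0+(x-x_0)\cdot\nabla A_0$ is positive definite off $\omega$. Along a ray avoiding $\omega$, the bounded function $(x-x_0)\cdot\xi$ increases at a fixed rate, since $\sH_e((x-x_0)\cdot\xi)=\tilde Ae\cdot\bar e$. Thus the geometric control condition is satisfied.
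\end{remark}

\noindent Our hypotheses can now be stated as follows.
\begin{itemize}
\item[(H)] The coefficients satisfy \eqref{eq:laws}, \eqref{eq:sigma} and the geometric control condition. The initial fields belong to $H^{N+1}(\Omega)$ and fulfill the compatibility conditions and \eqref{eq:charge}.
\end{itemize}
They are in force from now on.

\section{Reformulation at the boundary and auxiliary results}\label{sec:aux}

Near a boundary point we use coordinates in which $\Omega=\{x_3>0\}$, and we transform $E$ and $H$ as $1$-forms. This preserves the linear system, with new symmetric positive definite $\eps$ and $\mu$, as well as Definition~\ref{def:diff}. We write $y=x_3$, $\xi=(\xi',\xi_3)$ and $w=(E_1,E_2,H_1,H_2)$. The boundary condition becomes $w\in\Lambda=\{E_1=E_2=0\}\subset\C^4$.

The third and sixth rows of $Pu=0$ do not contain $\xi_3$, and they determine $(E_3,H_3)$ from $w$. Eliminating these components, we obtain the Schur complement $\mathsf J(\xi_3-G)$. Here $\mathsf J$ is the matrix of the symmetric bilinear form given by $[w,w]=2(E_1H_2-E_2H_1)$. The real matrix $G=G(\eps,\mu,\xi')$ is analytic in its arguments and polynomial in $\xi'$, and $\mathsf JG$ is symmetric. The eigenvalues of $G$ are the roots of $\xi_3\mapsto\det P$, and $\ker P\cong\ker(G-\xi_3)$. Spectral subspaces for disjoint sets of eigenvalues are orthogonal for $[\cdot,\cdot]$. So this form is nondegenerate on each spectral subspace, whereas it vanishes on $\Lambda$.

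Let $S$ be the spectral subspace of $G$ for the open upper half plane. The first lemma excludes surface waves.

\begin{lemma}\label{lem:surface}
a) Let $G$ have no real eigenvalue, and let $e_1,e_2$ be a basis of $S$ with $[e_j,e_k]=\delta_{jk}$. If $\sum_k(a_ke_k+b_k\bar e_k)\in\Lambda$, then $|a|=|b|$.

b) We always have $S\cap\Lambda=\{0\}$.
\end{lemma}

\begin{proof}
a) A real vector $w$ has the coordinates $a=\bar b=\alpha+i\beta$ with $\alpha,\beta\in\R^2$, and $[w,w]=2(|\alpha|^2-|\beta|^2)$. The plane $\Lambda\cap\R^4$ is thus a graph $\beta=O\alpha$ with an orthogonal matrix $O$. On this plane, the component $w_S$ of $w$ in $S$ satisfies $\Im[w_S,w_S]=2\alpha\cdot O\alpha$. This quadratic form is indefinite if and only if $\det O=-1$. Hence $\det O$ does not depend on the basis. It is locally constant in $(\eps,\mu,\xi')$, since the basis can locally be chosen continuously.

There is no real eigenvalue if and only if $\lambda_1(\xi',\xi_3)>1$ for all real $\xi_3$. The set of these parameters is connected, because we can first enlarge $\xi'$ and then deform $\eps$, $\mu$ and the direction of $\xi'$ freely. So it suffices to compute $\det O$ for $\eps=\mu=I$ and $\xi'=(\sqrt2,0)$. Then $S$ is spanned by $(0,i,1,0)$ and $(i,0,0,1)$. The real parts of these vectors belong to $\Lambda$, and $[\cdot,\cdot]$ takes the values $-2i$ and $2i$ on the vectors themselves. Therefore $\det O=-1$, and $O$ is symmetric. The elements of $\Lambda$ have the coordinates $a=(1+iO)\alpha$ and $b=(1-iO)\alpha$ with $\alpha\in\C^2$, so that $|a|^2=2|\alpha|^2=|b|^2$.

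b) If $\dim S=2$, we apply a). If $\dim S=1$, the claim holds since the form is nondegenerate on $S$.
\end{proof}

From now on we evaluate $G$ at $(\tau\eps(x),\tau\mu(x),\xi')$, where $\tau$ is a time frequency close to $1$. Near a diffractive point, the system contains a second-order equation whose boundary term has a good sign.

\begin{lemma}\label{lem:normal}
Let $(x^0,\xi^0)$ be diffractive. For $(x,\tau,\xi')$ near $(x^0,1,(\xi^0)')$ there are smooth real functions $c,\zeta$ and a smooth real matrix $\ell$ with the following properties.

a) We have $\ell(G-c)^2=\zeta\ell$. For $\tau=1$ and near $(x^0,\xi^0)$, the function $\lambda_*-1$ is a nonvanishing multiple of $(\xi_3-c)^2-\zeta$, and $\ell$ is injective on $\ker(G-\xi_3)$.

b) There are at most two smooth row vectors $\ell_i$ and functions $c_i$ such that $\ell_iG=c_i\ell_i$, $\Im c_i\le0$, and
\begin{equation}\label{eq:sign}
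\Im\big(\ell(G-c)w\cdot\overline{\ell w}\big)\le\sum\nolimits_i|\ell_iw|^2\qquad\text{for all }w\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
1) In case (i) of Definition~\ref{def:diff}, we split $\R^4=U\oplus U'$ into the spectral subspaces for the two eigenvalues near $\xi_3^0$ and for the two simple ones. With $c=\frac12\tr G|_U$ we have $(G-c)^2=\zeta$ on $U$ for a scalar $\zeta$. The claim on $\lambda_*$ follows from $\det P=\det A_0\,(1-\lambda_1^2)(1-\lambda_2^2)$.

At the base point, $G-c$ is nilpotent and nonzero on $U$, and its kernel is a null line of $[\cdot,\cdot]$. Let $g_1$ span the other null line in $U$, continued to nearby parameters, and put $g_0=(G-c)g_1$. Then $[g_0,g_0]=\zeta[g_1,g_1]=0$, and we can normalize $[g_0,g_1]=\pm1$. Write the $U$-component of $w$ as $vg_0+v_1g_1$ and set $\ell w=v$. We obtain $\ell(G-c)w=v_1$ and assertion a). All these objects are analytic in $(\eps,\mu,\xi')$.

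Assume first that the simple eigenvalues are real. For $w\in\Lambda$, the Gram matrix of $\Re w$ and $\Im w$ with respect to $[\cdot,\cdot]$ vanishes. The Gram matrices of their components in $U$ and in $U'$ thus have the same determinant. The first determinant equals $-(\Im v_1\bar v)^2$, and so $|\Im v_1\bar v|\lesssim|w_{U'}|^2$. Hence \eqref{eq:sign} holds for large multiples of the two left eigenvectors.

Otherwise, write $w_{U'}=a_2e_2+b_2\bar e_2$ with $e_2\in S$ and $[e_2,e_2]=1$. For $\zeta=-k^2$ with $k>0$, we apply Lemma~\ref{lem:surface} with $e_1=z(g_0+ikg_1)$, where $2k|z|^2=1$. From $v=za_1+\bar zb_1$ and $v_1=ik(za_1-\bar zb_1)$ we infer $2\Im v_1\bar v=|a_1|^2-|b_1|^2$, and thus
\[
2\Im v_1\bar v=|b_2|^2-|a_2|^2\qquad\text{on }\Lambda.
\]
Since $\nabla_\xi\lambda_*\ne0$ by homogeneity, we have $\nabla_{\xi'}\zeta\ne0$ at the base point. So $\zeta<0$ on a nonempty open set, and the identity extends to a full neighborhood by analyticity. We take $\ell_1w=b_2$.

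2) In case (ii) one has $\lambda_*^2=\eps\xi\cdot\xi/(\varkappa\det\eps)$. This formula defines $\zeta$ and $c=-(\eps_{13}\xi_1+\eps_{23}\xi_2)/\eps_{33}$. For small $\xi'$, the eigenvalues $c\pm\sqrt\zeta$ are real with two-dimensional eigenspaces. Hence the polynomial identity $(G-c)^2=\zeta$ is valid for all $\xi'$. Let $\ell w=((\eps E)_3,(\mu H)_3)$, where $E_3$ and $H_3$ are determined by $w$. If $Pu=0$ and $\ell w=0$, then $\eps E$ and $\eps H$ are multiples of the real vector $(\xi_2,-\xi_1,0)\ne0$. It follows that $A_0u\cdot\bar u=2\xi\cdot\Re(E\times\bar H)=0$, which shows a).

For $w\in\Lambda$ we have $(\mu H)_3=0$. The field with tangential part $e^{iyG}w$ solves the system with frozen coefficients, so that $(\xi',D_y)\cdot\eps E=0$. At $y=0$ this means $(D_y-c)(\eps E)_3=0$. So the first entry of $\ell(G-c)w$ vanishes, and the left-hand side of \eqref{eq:sign} is $0$.
\end{proof}

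\section{Observability estimate}\label{sec:obs}

\subsection*{High-frequency limits}
We use the semiclassical calculus as presented in \cite{Zw} and pass to subsequences without notice. Let $h\to0$, and let $u_h(t)=e^{t\cM}u_h(0)$ satisfy
\begin{equation}\label{eq:uh}
\|u_h\|=1,\qquad u_h\text{ lies in the spectral subspace of }ih\cM\text{ for }[1-o(1),1+o(1)].
\end{equation}
By \eqref{eq:divcurl}, all derivatives $(hD_{t,x})^\alpha u_h(t)$ are bounded in $L^2(\Omega)$.

In a boundary chart, let $w$ be the tangential part of $\vartheta(t)\chi(x)u_h$. Here $\chi$ is a cutoff, $\hat\vartheta\in C_c^\infty(\R)$, and $\vartheta$ has no zeros on a given bounded interval. The symbol $\tau$ of $-hD_t$ equals $1+o(1)$ on the Fourier support of $w$. The elimination in Section~\ref{sec:aux} thus expresses the normal components by $w$ up to $O(h)$, and it yields
\begin{equation}\label{eq:ode}
hD_yw=\Op(G)w+O(h)\ \text{ in }L^2(\R^4_+),\qquad w|_{y=0}\in\Lambda .
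\end{equation}
By $\Op$ we denote the Weyl quantization in $(t,x_1,x_2)$ with parameter $y$. The trace inequality shows that $h^{1/2}w|_{y=0}$ and its $hD$-derivatives are bounded in $L^2(\R^3)$.

\begin{lemma}\label{lem:layer}
For bounded intervals $J$ and all $\alpha$, the norm of $(hD)^\alpha u_h$ in $L^2(J\times\{d<2h\})$ tends to $0$.
\end{lemma}

\begin{proof}
Let $W(r)=h^{1/2}w|_{y=hr}$ and $G_0=G|_{y=0}$. Take a scalar symbol $b\in C_c^\infty$ of $(x_1,x_2,\tau,\xi')$ with $|b|\le1$. Differentiating $\Op(be^{i(r-r')G_0})W(r')$ in $r'$, we deduce from \eqref{eq:ode} that
\begin{equation}\label{eq:W}
\Op(b)W(r)=\Op(be^{irG_0})W(0)+O(h)
\end{equation}
for bounded $r$. Let $M_0$ be a matrix-valued semiclassical measure of $W(0)$. Since $W$ is bounded in $L^2(\R^4_+)$, we obtain
\[
\int_0^\infty\!\!\int\tr\big(e^{irG_0}\dd M_0\,(e^{irG_0})^*\big)\dd r<\infty .
\]
The density of $M_0$ therefore has its range in $S\cap\Lambda=\{0\}$, and so $M_0=0$. Then \eqref{eq:W} and the bounds on the derivatives imply $W\to0$ in $L^2((0,R)\times\R^3)$ for each $R$. Derivatives follow by interpolation, and the normal components by elimination.
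\end{proof}

Let $\chi_0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. By the lemma, $u_h-\chi_0(d/h)u_h$ tends to $0$ in $L^2(J\times\Omega)$ together with all $hD$-derivatives. Let $M$ be a semiclassical measure of the zero extension of $\chi_0(d/h)u_h$. It is carried by $\tau=1$, and we view it as a measure in $(t,x,\xi)$. It gives the limits of the quadratic expressions in $u_h$ formed with differential operators on $\Omega$ or with tangential operators in a chart.

Because of $P(x,hD)u_h\to0$, the density of $M$ has its range in $\ker P$. Let $m=\tr(A_0M)$. By \eqref{eq:uh} we have $m=\mathrm dt\otimes m_t$ for probability measures $m_t$ on $\Sigma$. The real part of $\mathrm dM/\mathrm dm$ is positive semidefinite of rank at most $2$. Hence it equals $\Re(ee^*)$ for a measurable polarization $e=e(t,x,\xi)$.

\begin{lemma}\label{lem:transport}
For polynomials $\Phi$ on $\R^6$ and $f=\Phi\circ\pi$, we have
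\begin{equation}\label{eq:transport}
\frac{\mathrm d}{\mathrm dt}\int f\dd m_t=\int\sH_ef\dd m_t
\end{equation}
in the sense of distributions. Moreover, $\sH_ed=0$ holds $m$-a.e.\ on $\{d=0\}$.
\end{lemma}

\begin{proof}
Let $Q$ be a semiclassical differential operator with symbol $fI+hq_1+O(h^2)$ which preserves the boundary condition. With $\mathcal L=A_0^{-1}L$ we then have
\[
\tfrac{\mathrm d}{\mathrm dt}\langle Qu_h,u_h\rangle_X=\big\langle\tfrac ih[\mathcal L(x,hD),Q]u_h,u_h\big\rangle_X .
\]
The operator on the right has the principal symbol $\{\mathcal L,f\}+i(\mathcal Lq_1-q_1\mathcal L)$. Since $LM=A_0M$ and $ML=MA_0$, the second summand does not contribute to the limit, and the first one gives \eqref{eq:transport}.

The columns $X_j$ of $\Theta$ are tangent to $\partial\Omega$. The Lie derivatives of the $1$-forms $E$ and $H$ along $X_j$ thus preserve the boundary condition. Multiplied by $h/i$, they have the principal symbols $(\Theta\xi)_j$. Taking products, we obtain the first claim.

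We can also choose $f=r\psi(d/r)b(x,\xi)$, where $b$ is a polynomial, $\psi\in C_c^\infty(\R)$, $\psi(0)=0$ and $\psi'(0)=1$. As $r\to0$, formula \eqref{eq:transport} leads to $\int_{\{d=0\}}b\,\sH_ed\dd m_t=0$, which implies the second claim.
\end{proof}

We next show that energy cannot creep along the boundary. The critical distance to $\partial\Omega$ is now $h^{2/3}$.

\begin{lemma}\label{lem:creep}
The diffractive points form a null set for $m$.
\end{lemma}

\begin{proof}
1) Fix a diffractive point and use Lemma~\ref{lem:normal}. The condition $H_{\lambda_*}^2d>0$ means that $\kappa=\{\xi_3-c,\zeta\}$ is positive there. Let $\phi(x,\tau,\xi')$ be a real cutoff which equals $1$ near the point and has a small support, on which $\kappa>0$ and $\chi=1$. Away from this support we cut off $c$, $\zeta$ and $c_i$. Set
\[
\cD=hD_y-\Op(c),\quad \cZ=\Op(\zeta),\quad v=\Op(\phi\ell)w,\quad v_1=\Op(\phi\ell(G-c))w.
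\]
Equation \eqref{eq:ode} yields
\begin{equation}\label{eq:second}
\cD v=v_1+hr,\qquad\cD v_1=\cZ v+hr_1
\end{equation}
with $r$ and $r_1$ bounded in $L^2(\R^4_+)$. In this proof, norms and scalar products refer to $L^2(\R^3)$ at fixed $y$. For scalar tangential symbols $b$ and the measure $\tilde m=|\vartheta\phi|^2\tr(\ell M\ell^*)$, we have
\begin{equation}\label{eq:limits}
\int_0^\infty\!\langle\Op(b)v,v\rangle\dd y\to\int b\dd\tilde m,\qquad\int_0^\infty\!\langle\Op(b)v_1,v_1\rangle\dd y\to\int b\zeta\dd\tilde m .
\end{equation}
Indeed, $G=\xi_3$ on the range of $M$, so that $(\xi_3-c)^2=\zeta$ holds $\tilde m$-a.e. Lemma~\ref{lem:transport} implies $\zeta=0$ a.e.\ on $\{y=0\}$. By the injectivity of $\ell$, it suffices to show that $m_0=\int_{\{y=0\}}\kappa\dd\tilde m$ vanishes.

2) Let $\gamma\in(0,1)$, $R\ge1$ and $\varrho=Rh^{2/3}$. Below, $C$ is independent of $h$, $\gamma$ and $R$, whereas the terms $O(h)$ and $o(1)$ may depend on $\gamma$ and $R$. The function $g(\zeta)=(1+\zeta^2/\gamma^2)^{-1/4}$ satisfies
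\begin{equation}\label{eq:g}
g+2\zeta g'=g^5>0,\qquad|\zeta|g^2\le\gamma .
\end{equation}
We put $V=\Op(g^{1/2})v$, $V_1=\Op(g^{1/2})v_1$, and
\[
a(y)=\|V\|^2,\qquad j(y)=-\Im\langle V_1,V\rangle,\qquad F(y)=\|V_1\|^2+\langle\cZ V,V\rangle .
\]
Observe that $h\partial_y\langle f_1,f_2\rangle=i\langle\cD f_1,f_2\rangle-i\langle f_1,\cD f_2\rangle$. Up to $O(h^2)$, the operator $\Op(g^{1/2})$ commutes with $\cZ$, and $[\cD,\Op(g^{1/2})]=-ih\Op(\kappa(g^{1/2})')$. From \eqref{eq:second} we thus derive
\begin{gather}
ha'=2j+O(h),\qquad hj'=2\|V_1\|^2-F+O(h),\label{eq:aj}\\
F'=\langle\Op(\kappa)V,V\rangle+\mathcal R+O(h),\notag
\end{gather}
with errors in $L^1(\mathrm dy)$, where
\[
\mathcal R=\langle\Op(\kappa g')v_1,v_1\rangle+\langle\Op(\kappa\zeta g')v,v\rangle-2\Im\langle r_1,\Op(g)v_1\rangle-2\Im\langle r,\Op(\zeta g)v\rangle .
\]
Formulas \eqref{eq:limits} and \eqref{eq:g} lead to
\[
-F(0)=\int_0^\infty F'\dd y\ge\int\kappa g^5\dd\tilde m-C\gamma^{1/2}-o(1)\ge m_0-C\gamma^{1/2}-o(1).
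\]
Since $\zeta=0$ a.e.\ on $\{y=0\}$, we have $\int_0^{2\varrho}|\mathcal R|\dd y\to0$. The term $\langle\Op(\kappa)V,V\rangle$ is at most $Ca$. It is nonnegative up to $O(h)$, so that its integral over any part of $[0,2\varrho]$ is also at most $m_0+o(1)$. Uniformly on $[0,2\varrho]$, it follows that
\begin{equation}\label{eq:Fup}
F\le C\gamma^{1/2}+\min\Big\{0,\ C\int_0^{2\varrho}a\dd y-m_0\Big\}+o(1).
\end{equation}

3) The functions $z_i=\Op(g^{1/2}\phi\ell_i)w$ solve $hD_yz_i=\Op(c_i)z_i+O(h)$. As $\Im c_i\le0$, the sharp G\aa rding inequality bounds $\partial_y\|z_i\|^2$ from below by a function which is bounded in $L^1$. Hence $\|z_i\|=O(1)$ at $y=0$. We now apply the sharp G\aa rding inequality for systems to \eqref{eq:sign}. Because of $h\|w|_{y=0}\|^2=O(1)$, it yields $j(0)\ge-O(1)$.

Let $\psi\in C_c^\infty([0,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[0,1]$. Using \eqref{eq:aj} and integrating by parts twice, we compute
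\begin{equation}\label{eq:Flow}
\begin{aligned}
\frac1\varrho\int\psi\Big(\frac y\varrho\Big)\big(2\|V_1\|^2-F\big)\dd y&=-\frac h\varrho j(0)+\frac{h^2}{2\varrho^3}\int\psi''\Big(\frac y\varrho\Big)a\dd y+o(1)\\
&\le CR^{-3}+o(1).
\end{aligned}
\end{equation}

4) Estimates \eqref{eq:Fup} and \eqref{eq:Flow} imply $\int_0^\varrho\|V_1\|^2\dd y\le C\varrho(\gamma^{1/2}+R^{-3}+o(1))$. The first identity in \eqref{eq:aj} then gives
\[
h^{2/3}\max_{[0,\varrho]}a\le h^{2/3}\int_0^\varrho\Big(\frac a\varrho+|a'|\Big)\dd y\le C(R^{-1}+R^{1/2}\gamma^{1/4})+o(1).
\]
Finally we use \eqref{eq:Fup} and \eqref{eq:Flow} for a second parameter $R'\le R/2$, arriving at
\[
m_0\le C\big(\gamma^{1/2}+(R')^{-3}+R'(R^{-1}+R^{1/2}\gamma^{1/4})\big).
\]
The claim follows by letting first $\gamma\to0$, then $R\to\infty$, and then $R'\to\infty$.
\end{proof}

\subsection*{Observability and first decay estimates}

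\begin{theorem}\label{thm:obs}
For $T>T_0$ and all $u\in X$, we have
\[
\|(1-\Pi)u\|^2\le C_T\int_0^T\|\cC e^{t\cM}u\|^2\dd t .
\]
\end{theorem}

\begin{proof}
We denote the integral by $I_T(u)$.

1) We claim that there is a constant $c>0$ such that for each $R$ one finds $\tau_R$ with the following property: if $u$ lies in the spectral subspace of $i\cM$ for $[\tau-R,\tau+R]$ and $|\tau|\ge\tau_R$, then $I_{T_0}(u)\ge c\|u\|^2$.

Otherwise, possibly after complex conjugation, there is a sequence satisfying \eqref{eq:uh} and $I_{T_0}(u_h(0))\to0$. Since no polarization has $E=0$, the measure $m$ vanishes over $(0,T_0)\times\omega$. By Lemmas~\ref{lem:transport} and \ref{lem:creep}, $e$ is admissible $m$-a.e. Let $b(t,\cdot)$ be the average of $\sH_e\pi$ over the fibers of $\pi$ with respect to $m_t$. Formula \eqref{eq:transport} says that the probability measures $\pi_*m_t$ on the compact set $\pi(\Sigma)\subset\R^6$ solve the continuity equation for the bounded Borel field $b$. By the superposition principle (Lemma~8.1.2 and Theorem~8.2.1 in \cite{AGS}), they are for a.e.\ $t$ the marginals of a probability measure on the integral curves of $b$ on $[0,T_0]$. Due to Fubini's theorem, almost every such curve is a ray which lies outside $\omega$ for a.e.\ $t$, and hence for all $t$. This contradicts (H).

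2) Take a real $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|=1$, and let $u^\tau=R^{-1/2}\chi((i\cM-\tau)/R)u$. An expansion into eigenvectors shows that
\[
\int_\R\|u^\tau\|^2\dd\tau=\|u\|^2,\qquad\int_\R I_{T_0}(u^\tau)\dd\tau=\int_\R(k_R*1_{[0,T_0]})\|\cC e^{t\cM}u\|^2\dd t,
\]
where $k_R(t)=R|\hat\chi(Rt)|^2/2\pi$ is an approximate identity. For a fixed large $R$, the last integral is at most $I_{T_0}(u)+\frac c2\|u\|^2$. Step 1) thus yields $I_{T_0}(u)\ge\frac c2\|u\|^2$ whenever $u$ contains no frequencies in $[-\tau_R-R,\tau_R+R]$.

3) The remaining eigenvalues $\tau_0=0,\tau_1,\dots,\tau_l$ of $i\cM$ are added by Haraux's argument \cite{Ha}. Write $u=u_*+\sum_ju_j$, where $u_j$ are the corresponding eigencomponents. With $r=(T-T_0)/(l+1)$, we define
\[
\mathcal K=\prod_{j=0}^l\Big(1-\frac1r\int_0^re^{t(\cM+i\tau_j)}\dd t\Big).
\]
This operator annihilates each $u_j$, and it is bounded from below on the other frequencies. Hence $\|u_*\|^2\lesssim I_{T_0}(\mathcal Ku)\lesssim I_T(u)$. The linear independence of the exponentials next implies $\|\cC u_j\|^2\lesssim I_T(u)$. For $j\ge1$ the eigenspaces have finite dimension, and $\cC$ is injective on them. Indeed, if $E=0$ on $\omega$, then also $H=0$ there, and time-harmonic fields in anisotropic Lipschitz media which vanish on an open set are trivial by \cite{NW}.
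\end{proof}

\begin{proposition}\label{prop:lin}
a) If $u_0-\cC^*g_0\in X_c$, then $u(t)=e^{t\cA}u_0$ satisfies
\[
\jt\|u(t)\|^2+\int_0^\infty\|u\|^2\dd t\lesssim\|u_0\|^2+\|g_0\|^2 .
\]
b) For $f\in D(\cM)$ we have $\|\cA e^{t\cA}f\|\lesssim\jt^{-1}(\|f\|+\|\cA f\|)$.
\end{proposition}

\begin{proof}
a) The norm of $u$ decreases, and $2\int_0^\infty\|\cC u\|^2\dd t\le\|u_0\|^2$. Let $u_c=(1-\Pi)u$. Theorem~\ref{thm:obs} and Duhamel's formula yield $\|u_c(t)\|^2\lesssim\int_t^{t+T}\|\cC u\|^2\dd t'$. Consequently $\int_0^\infty\|u_c\|^2\dd t\lesssim\|u_0\|^2$.

We have $\Pi u=\Pi\cC^*g$ with $g=g_0-\int_0^t\cC u\dd t'$. Since $\cM^{-1}$ maps electric into magnetic fields, the function $\Psi=\cC\cM^{-1}u_c$ has the derivative $\cC u_c$. It follows that
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|g+\Psi\|^2=-\Re\langle g+\Psi,\cC\Pi u\rangle\le-\tfrac12\|\Pi u\|^2+C\|u_c\|^2 .
\]
Integration gives the bound in $L^2(\R_+,X)$, and monotonicity then gives the pointwise one.

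b) Let $f(t)=e^{t\cA}f$. Because $\cA f(t')+\cC^*\cC f(t')$ belongs to $X_c$, part a) implies
\[
\langle t-t'\rangle\|\cA f(t)\|^2\lesssim\|\cA f(t')\|^2+\|\cC f(t')\|^2,\qquad0\le t'\le t.
\]
We integrate over $t'$ and use a) once more on the right.
\end{proof}

\begin{remark}
So far we have only used that $\sigma\ge0$ is bounded, symmetric and locally uniformly positive on a relatively open set $\omega$ with geometric control. If the invariant subspace $X_c+\ran\cC^*$ is closed, part a) and the open mapping theorem show that $e^{t\cA}$ is exponentially stable on it. This happens if $\sigma$ vanishes on a Lipschitz domain $\upsilon\subset\Omega$ and is uniformly positive elsewhere, since the electric fields in this subspace are then characterized by $\eps E|_\upsilon\in\curl H^1(\upsilon)$. So the exponential decay shown in \cite{NS1} and \cite{Ph} extends to all smooth anisotropic media with geometric control.
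\end{remark}

\section{The curl-free part of the Helmholtz decomposition}\label{sec:helm}

The slow dynamics is described by the bounded self-adjoint operator $\cB\ge0$. For $\lambda\in\C\setminus(-\infty,0]$, the equation $(\lambda+\cB)\nabla p=\Pi\eps^{-1}F$ is equivalent to the elliptic problem
\begin{equation}\label{eq:ell}
p\in\cH_c,\qquad\int_\Omega(\lambda\eps+\sigma)\nabla p\cdot\nabla\psi\dd x=\int_\Omega F\cdot\nabla\psi\dd x\quad\text{for all }\psi\in\cH_c .
\end{equation}
We write $s_\lambda=|\lambda|+s$, and $\cP\colon\nabla\cH_c\to\cH_c$ is the map $\nabla p\mapsto p$. The problem is uniformly elliptic on the scale $|\lambda|^{1/2}$.

\begin{lemma}\label{lem:local}
Let $T\ge1$, $\Re\lambda\ge1/T$, and let $p$ solve \eqref{eq:ell} with $F=\sigma g$. Then
\[
\|\nabla p\|_{H^N}\lesssim\|g\|_{H^N}+T^{N/2}(\|\nabla p\|+\|g\|),\qquad\|\nabla p\|_\infty\lesssim T^{1/2}\|p\|_\infty+\|g\|_{C^1}.
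\]
\end{lemma}

\begin{proof}
Let $r$ be a small fixed multiple of $T^{-1/2}$. By Glaeser's inequality, $s_\lambda^{1/2}\ge r$ is uniformly Lipschitz. So $s_\lambda$ is comparable to a constant on each ball of radius $2r$. Moreover, $r^{|\alpha|}|\partial^\alpha\sigma|\lesssim r^2+s\lesssim s_\lambda$ for all $\alpha$. We divide the equation by this constant, multiply it by $e^{-i\arg\lambda/2}$, and rescale the ball to unit size. The result is a uniformly strongly elliptic equation whose coefficients are bounded in each $C^k$, with constant Dirichlet data on $\partial\Omega$.

The interior and boundary Schauder estimates now give the second claim. The $H^{N+1}$-estimates and Poincar\'e's inequality show
\[
r^N\|\nabla^{N+1}p\|_{L^2(\Omega\cap B_r)}\lesssim\|\nabla p\|_{L^2(\Omega\cap B_{2r})}+\sum\nolimits_{k\le N}r^k\|\nabla^kg\|_{L^2(\Omega\cap B_{2r})}.
\]
The first claim follows by summing the squares over a cover with bounded overlap and interpolating.
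\end{proof}

\subsection*{Real spectral parameter}
The next lemma is the core of the proof. It bounds the voltage which a bounded electromotive force can build up in the conductor. A coil with many turns would produce a large voltage, but the smoothness of $s$ forces such a coil to be a very poor conductor.

\begin{lemma}\label{lem:sup}
Let $\eta>0$, $\lambda\in(0,1]$, $g\in C^1(\overline\Omega,\R^3)$, and let $p$ solve \eqref{eq:ell} with $F=\sigma g$. Then
\[
\|p\|_\infty+\lambda^{1/4}\|\nabla p\|_2+\lambda^{1/2}\|\nabla p\|_\infty\le C_\eta\lambda^{-\eta}\|g\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Let $\|g\|_{C^1}=1$. As $\eta$ is arbitrary, we may replace it by a fixed multiple at the end.

1) The function $p$ is real and belongs to $C^1(\overline\Omega)$. For a Borel set $K\subset\R$, we test \eqref{eq:ell} with $\psi=\int_0^p1_K\dd k\in\cH_c$ and obtain
\[
\int_{\{p\in K\}}s_\lambda|\nabla p|^2\dd x\lesssim\int_{\{p\in K\}}s_\lambda|\nabla p|\dd x .
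\]
Let $I(k)$ be the surface integral of $s_\lambda$ over $\{p=k\}$. The coarea formula and the Cauchy--Schwarz inequality then yield
\begin{equation}\label{eq:level}
\int_KI\dd k=\int_{\{p\in K\}}s_\lambda|\nabla p|\dd x\lesssim\int_{\{p\in K\}}s_\lambda\dd x .
\end{equation}

2) Let $K_\alpha$ be the set of the Lebesgue points $k$ of $I$ such that $I(k)\le\alpha$ and $\{p=k\}$ is a null set. Take the sets $U_1,\dots,U_J$ from Lemma~\ref{lem:cover}. For $k\in K_\alpha$, we insert $f=\min\{1,(p-k)^+/r\}$ into \eqref{eq:poincare} and let $r\to0$. Since $\int_\Omega s_\lambda|\nabla f|\dd x\to I(k)$, one of the sets
\[
U_j\cap\{p\le k\},\qquad U_j\cap\{p\ge k\}
\]
has measure at most $C\alpha$ with respect to $s_\lambda\dd x$. The sets of each kind are nested as $k$ varies. Therefore $U_j\cap\{p\in K_\alpha\}$ has measure at most $2C\alpha$. We sum over $j$ and infer from \eqref{eq:level} that
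\begin{equation}\label{eq:level1}
\int_{K_\alpha}I\dd k\lesssim\lambda^{-\eta}\alpha+\lambda^3 .
\end{equation}
The same reasoning applies to the inequality $\inf_c\|f-c\|_{3/2}\lesssim\|\nabla f\|_1$ on $\Omega$, where we use $\lambda\le s_\lambda\lesssim1$. It shows that $I>0$ a.e.\ on the range of $p$ and that
\begin{equation}\label{eq:level2}
\int_{K_\alpha}I\dd k\lesssim(\alpha/\lambda)^{3/2}.
\end{equation}

We now bound the length of $K_\alpha\setminus K_{\alpha/2}$ for dyadic $\alpha\le1$. It is $O(\lambda^{-\eta})$ for $\alpha\ge\lambda^3$ by \eqref{eq:level1}, and $O(\alpha^{1/2}\lambda^{-3/2})$ for $\alpha<\lambda^3$ by \eqref{eq:level2}. The set $\{I>1\}$ has bounded length due to \eqref{eq:level}. So the range of $p$, an interval containing $0$, has length $O(\lambda^{-2\eta})$. This is the estimate for $\|p\|_\infty$, and Lemma~\ref{lem:local} gives the one for $\|\nabla p\|_\infty$.

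3) Lemma~1 of \cite{CJS} says that for a nonnegative $f\in C^k$ on a compact interval, the $L^1$-norm of $(f^{1/k})'$ is bounded in terms of $\|f\|_{C^k}$. Applied on lines, it implies $\|\nabla\log s_\lambda\|_1\lesssim\lambda^{-1/k}$ for every $k$. Glaeser's inequality gives $\|\nabla\log s_\lambda\|_\infty\lesssim\lambda^{-1/2}$, and hence $\|\nabla\log s_\lambda\|_2\lesssim\lambda^{-1/4-\eta}$.

Choose $p_b$ with the same boundary values as $p$ and $\|p_b\|_{C^1}\lesssim\|p\|_\infty$. Testing \eqref{eq:ell} with $(p-p_b)/s_\lambda$, we conclude that
\[
\|\nabla p\|_2\lesssim1+\|p\|_\infty\big(1+\|\nabla\log s_\lambda\|_2\big)\lesssim\lambda^{-1/4-3\eta}.\qedhere
\]
\end{proof}

\subsection*{Estimates for the semigroup}
The level set argument is not available for complex $\lambda$. One can still go slightly beyond the energy estimate, and this suffices.

\begin{proposition}\label{prop:B}
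Let $j\in\{0,1,2\}$, $t\ge0$ and $\eta>0$.

a) For electric fields $f$ we have
\[
\|\cB^je^{-t\cB}\Pi f\|_2\lesssim\jt^{-j}\|f\|_2,\qquad\|\cP\cB^je^{-t\cB}\Pi f\|_9\lesssim\jt^{-j}\|f\|_{9/4}.
\]
b) For $j\le1$, the field $\nabla p(t)=e^{-t\cB}\Pi\eps^{-1}\sigma g$ satisfies
\[
\|\pt^j\nabla p\|_2\le C_\eta\jt^{-\frac34-j+\eta}\|g\|_{C^1},\qquad\|\pt^jp\|_9\le C_\eta\jt^{-\frac{13}{18}-j+\eta}\|g\|_{C^1}.
\]
\end{proposition}

\begin{proof}
a) The first bound follows from the spectral theorem. For $t\le1$ the second one holds since $\cB$ is bounded on $L^{9/4}$ and $W^{1,9/4}\hookrightarrow L^9$.

Let $f$ be smooth, $\lambda=|\lambda|e^{2i\theta}$ with $|\theta|\le\pi/3$, and let $p$ solve \eqref{eq:ell} with $F=\lambda\eps f$. A real symmetric matrix $A\ge0$ satisfies
\[
A\nabla p\cdot\nabla(|p|\bar p)=|p|\Big(\frac32A\nabla p\cdot\nabla\bar p+\frac12\frac{\bar p^2}{|p|^2}A\nabla p\cdot\nabla p\Big).
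\]
After multiplication by $e^{\pm i\theta}$, the real part of this expression is at least $\frac14|p|A\nabla p\cdot\nabla\bar p$. We test \eqref{eq:ell} with $e^{-i\theta}|p|\bar p$ and use this fact for $A=\eps$ and $A=\sigma$. It gives $\int|p||\nabla p|^2\lesssim\int|f||p||\nabla p|$. By Sobolev's inequality for $|p|^{3/2}$,
\[
\|p\|_9^3\lesssim\int_\Omega|p||\nabla p|^2\dd x\lesssim\int_\Omega|p||f|^2\dd x\le\|p\|_9\|f\|_{9/4}^2 .
\]
Hence $\lambda\cP(\lambda+\cB)^{-1}\Pi\colon L^{9/4}\to L^9$ is uniformly bounded for $|\arg\lambda|\le2\pi/3$. The claim follows from
\[
\cB^je^{-t\cB}=\frac1{2\pi i}\int(-\lambda)^je^{\lambda t}(\lambda+\cB)^{-1}\dd\lambda,
\]
where the path consists of the rays $|\arg\lambda|=2\pi/3$ joined by an arc of radius $1/t$.

b) Let $p_\lambda$ be the function from Lemma~\ref{lem:sup} for $\lambda=1/\jt$. We have
\[
\pt^j\nabla p(t)=(-\cB)^j(\lambda+\cB)e^{-t\cB}\nabla p_\lambda,
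\]
and $\|\nabla p_\lambda\|_{9/4}\le\|\nabla p_\lambda\|_2^{8/9}\|\nabla p_\lambda\|_\infty^{1/9}\lesssim\lambda^{-5/18-\eta}\|g\|_{C^1}$. Part a) then implies b).
\end{proof}

\section{Regularity analysis}\label{sec:reg}

We return to the nonlinear problem. Spatial derivatives are controlled by time derivatives, at the price of a factor $T^{1/2}$ for each of them. Let $Q_T=(0,T)\times\Omega$.

\begin{proposition}\label{prop:reg}
There is a constant $\delta_1>0$ such that, for $1\le T<T_{\max}$ and $\|u\|_{L^\infty(Q_T)}\le\delta_1$,
\[
\|u\|_{H^N(Q_T)}\lesssim T^{\frac{N+1}2}e(T),\qquad\text{where }\ e(T)=\max_{t\le T}\sum\nolimits_{k\le N}\|\pt^ku(t)\|.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:v}, $z=\Pi v$ is an electric field with $z(0)=0$. It solves
\[
z'=-\cB z-\Pi\eps^{-1}\sigma g,\qquad g=E-z.
\]
We replace $g$ by $0$ for $t>T$ and continue $z$ by this equation, so that $\|z(t)\|\lesssim e(T)$ for all $t\ge0$. On the line $\Re\lambda=1/T$, the Laplace transform $\hat z=\nabla p$ solves \eqref{eq:ell} with $F=-\sigma\hat g$. Lemma~\ref{lem:local} and Plancherel's theorem imply
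\[
\|z\|_{L^2H^N}\lesssim\|u-z\|_{L^2H^N}+T^{\frac{N+1}2}e(T),
\]
where all norms in time are taken on $(0,T)$. Next, $u-z=(1-\Pi)u-\Pi n$ and $\cM u=\pt u+\pt n+\cC^*\cC u$. Using \eqref{eq:divcurl}, we thus obtain
\[
\|u\|_{L^2H^N}\lesssim\|u\|_{H^1H^{N-1}}+\|n\|_{H^N(Q_T)}+T^{\frac{N+1}2}e(T).
\]
Moser's inequality and the standard interpolation of mixed derivatives yield
\begin{align*}
\|n\|_{H^N(Q_T)}&\lesssim\delta_1\|u\|_{H^N(Q_T)},\qquad\|u\|_{H^N(Q_T)}\lesssim\|u\|_{L^2H^N}+\|u\|_{H^NL^2},\\
\|u\|_{H^1H^{N-1}}&\le\theta\|u\|_{L^2H^N}+C_\theta\|u\|_{H^NL^2}
\end{align*}
for each $\theta>0$. The constants do not depend on $T$, since one can argue on time intervals of length $1$. As $\|u\|_{H^NL^2}\lesssim T^{1/2}e(T)$, the assertion follows for small $\theta$ and $\delta_1$.
\end{proof}

\section{Global existence and sharp decay}

The main result is a consequence of Propositions~\ref{prop:lin}, \ref{prop:B} and \ref{prop:reg}.

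\begin{theorem}\label{thm:main}
Let {\rm(H)} hold. There is a radius $\delta_0>0$, depending only on $\Omega$ and the coefficients, such that for $\delta=\|(E_0,H_0)\|_{H^{N+1}}\le\delta_0$ the solution of \eqref{eq:max} exists for all $t\ge0$. For $j\in\{0,1\}$ and each $\eta>0$, it satisfies
\begin{align*}
\|\pt^jE(t)\|_{L^2}&\le C_\eta\,\delta\,\jt^{-\frac34-j+\eta},\\
\|\pt^jH(t)\|_{L^2}+\|\sigma^{1/2}\pt^jE(t)\|_{L^2}&\le C\delta\,\jt^{-1-j},\\
\|\pt^j(E,H)(t)\|_{L^\infty}&\le C\delta\,\jt^{-\frac1{20}-j}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\beta=1/20$ and $\eta_0=1/1000$. For $1\le T<T_{\max}$ we define
\begin{align*}
Z&=e(T)+\max_{t\le T}\sum_{j\le2}\jt^{\frac12+j}\|\pt^ju\|,\\
Y&=\max_{t\le T}\sum_{j\le1}\Big(\jt^{\frac34+j-\eta_0}\|\pt^ju\|+\jt^{\beta+j}\|\pt^ju\|_\infty\Big).
\end{align*}
We assume that $Y+Z\le\delta_2$ for a small constant $\delta_2\le\min\{1,\delta_1\}$, and we show
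\begin{equation}\label{eq:boot}
Z\lesssim\delta+(Y+Z)^{3/2},\qquad Y\lesssim\delta+Z+Y^2 .
\end{equation}

1) \emph{Energy estimates.} Let $A(u)=\diag(\partial_E\bD,\partial_H\bB)$. For $k\le N$ we have
\[
A(u)\pt^{k+1}u=A_0\cA\pt^ku-r_k .
\]
Here $r_k$ is a sum of products of at least two factors $\pt^{k_i}\pt u$ with $\sum k_i<k$ and bounded coefficients. Let $J\subset[0,T]$ be an interval of length $1$. The Gagliardo--Nirenberg inequality in $t$, applied for each fixed $x$, gives $\|r_k\|_{L^2(J\times\Omega)}\lesssim Z\|\pt u\|_{L^\infty(J\times\Omega)}$. As $\cA$ is dissipative,
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega A(u)\pt^ku\cdot\pt^ku\dd x\lesssim Z^2\|\pt u\|_\infty+Z\|r_k\| .
\]
The bound $\|\pt u\|_\infty\le Y\jt^{-1-\beta}$ is integrable, and so $e(T)^2\lesssim\delta^2+YZ^2$.

2) \emph{Preliminary decay.} The Landau--Kolmogorov inequality on unit intervals, between the orders $2$ and $N$, yields $\|\pt^3u\|\lesssim Z\jt^{-5/2+\beta/2}$. It follows that
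\begin{equation}\label{eq:n}
\|\pt^jn\|+\|\pt^{j+1}n\|\lesssim YZ\jt^{-\frac12-j-\frac\beta2},\qquad j\le2 .
\end{equation}
Let $\mathcal R=(1-\cA)^{-1}$ and $\mathcal K=1-\mathcal R=-\cA\mathcal R$. Proposition~\ref{prop:lin}\,b) shows $\|e^{t\cA}\mathcal K\|\lesssim\jt^{-1}$. In Duhamel's formula for $\pt u=\cA u-\pt n$, we split $\pt n=\mathcal K\pt n+\mathcal R\pt n$ and integrate the second term by parts. The result is
\begin{align*}
u(t)&=e^{(t-t_0)\cA}v(t_0)-e^{(t-t_0)\cA}\mathcal Kn(t_0)-\mathcal Rn(t)\\
&\quad-\int_{t_0}^te^{(t-t')\cA}\mathcal K(\pt n-n)(t')\dd t' .
\end{align*}
For $t_0=0$, Proposition~\ref{prop:lin}\,a) and \eqref{eq:n} imply $\|u\|\lesssim(\delta+YZ)\jt^{-1/2}$. The same formula holds for $\pt^j(u,v,n)$ with $j\in\{1,2\}$. Here we take $t_0=t/2$ and use $\pt^jv=\cA\pt^{j-1}u$, obtaining
\[
\|\pt^ju(t)\|\lesssim\jt^{-1}\big(\|\pt^{j-1}u(t/2)\|+\|\pt^ju(t/2)\|\big)+YZ\jt^{-\frac12-j}.
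\]
Starting from step 1), we iterate this inequality three times for $j=1$ and then for $j=2$. The first part of \eqref{eq:boot} follows.

3) \emph{The wave part.} From now on let $j\in\{0,1\}$. We have
\[
\|\cC\pt^ju\|^2=-\langle\pt^{j+1}v,\pt^ju\rangle_X\lesssim Z^2\jt^{-2-2j}.
\]
By \eqref{eq:divcurl} and $\cM u=\pt v+\cC^*\cC u$, the term $\|(1-\Pi)\pt^ju\|^2$ obeys the same bound. Moreover, $(0,\mu^{-1}\bB)$ stays in $X_c$, so that $\Pi(0,H)=-\Pi(0,n_H)$. This contribution can be absorbed because of $|\pt^jn_H|\lesssim\delta_2|\pt^jH|$.

We introduce $\nabla p=\Pi E$ and the electric field $a=\cM^{-1}(0,\mu^{-1}\bB)$. They satisfy $E=\nabla p+\pt a$, and we have shown
\begin{equation}\label{eq:wave}
\|\pt^j(E-\nabla p,H)\|+\|\cC\pt^ju\|+\|\pt^ja\|_{H^1}\lesssim Z\jt^{-1-j}.
\end{equation}

4) \emph{The curl-free part.} Set $f=n_E+\eps^{-1}\sigma a$. Applying $\Pi$ to \eqref{eq:v}, we find that $\nabla p+\Pi f$ has the time derivative $-\cB\nabla p$ and the initial value $\Pi\eps^{-1}\sigma a(0)$. Therefore
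\begin{equation}\label{eq:rep}
\nabla p(t)=e^{-t\cB}\Pi\eps^{-1}\sigma a(0)-\Pi f(t)+\int_0^t\kappa(t-t')f(t')\dd t',\qquad\kappa(t)=\cB e^{-t\cB}\Pi .
\end{equation}
Note that $\|a(0)\|_{C^1}\lesssim\delta$ by \eqref{eq:divcurl}. Further, $|\pt^jn|\lesssim|u||\pt^ju|$ and $\frac89\cdot\frac34+\frac{10}9\beta=\frac{13}{18}$. H\"older's inequality and \eqref{eq:wave} thus give
\[
\|\pt^jf\|_2\lesssim(Z+Y^2)\jt^{-\frac34-j},\qquad\|\pt^jf\|_{9/4}\lesssim(Z+Y^2)\jt^{-\frac{13}{18}-j+\eta_0}.
\]
The time derivative of the convolution in \eqref{eq:rep} equals
\[
\int_0^{t/2}\kappa'(t-t')f(t')\dd t'+\kappa(t/2)f(t/2)+\int_{t/2}^t\kappa(t-t')f'(t')\dd t' .
\]
By Proposition~\ref{prop:B}\,a), the convolution and its derivative inherit the above rates up to a factor $\log(2+t)$. Part b) of that proposition takes care of the first term in \eqref{eq:rep}. For each $\eta>0$ we arrive at
\begin{equation}\label{eq:p}
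\begin{aligned}
\|\pt^j\nabla p\|_2&\le C_\eta(\delta+Z+Y^2)\jt^{-\frac34-j+\eta},\\
\|\pt^jp\|_9&\lesssim(\delta+Z+Y^2)\jt^{-\frac{13}{18}-j+2\eta_0}.
\end{aligned}
\end{equation}

5) \emph{Uniform bounds.} Proposition~\ref{prop:reg} on $(0,\max\{1,t\})$ implies $\|\pt^ju(t)\|_{H^{N-2}}\lesssim Z\jt^{(N+1)/2}$, and the same estimate holds for $\nabla p$. For $0<r\le1$ we have the scaled Sobolev inequalities
\begin{align*}
\|\nabla q\|_\infty&\lesssim r^{-4/3}\|q\|_9+r^{N-7/2}\|\nabla q\|_{H^{N-2}},\\
\|g\|_\infty&\lesssim r^{-3/2}\|g\|_2+r^{N-7/2}\|g\|_{H^{N-2}}.
\end{align*}
We use them for $q=\pt^jp$, $g=\pt^j(E-\nabla p,H)$ and $r=\jt^{-1/2-\eta_0}$. Each of the last terms is then bounded by $CZ\jt^{9/4-\eta_0(N-7/2)}\le CZ\jt^{-2}$. By \eqref{eq:p} and \eqref{eq:wave}, the first terms decay with the exponents
\[
-j-\tfrac1{18}+\tfrac{10}3\eta_0\qquad\text{and}\qquad-j-\tfrac14+\tfrac32\eta_0,
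\]
which are both less than $-j-\beta$. Together with \eqref{eq:wave} and \eqref{eq:p} for $\eta=\eta_0$, this proves the second part of \eqref{eq:boot}.

6) For a sufficiently small $\delta_2$, the estimates \eqref{eq:boot} yield $Y+Z\le C\delta$. If $\delta_0$ is small, then $C\delta<\delta_2$, and by continuous dependence we have $T_{\max}>1$ and $Y+Z<\delta_2$ at $T=1$. Since $Y+Z$ is continuous in $T$, the bound $Y+Z\le C\delta$ holds for all $T<T_{\max}$. So $u$ stays small in $L^\infty$, and by step 5) it is bounded in $W^{1,\infty}$ on bounded time intervals. Hence $T_{\max}=\infty$. The asserted inequalities follow from \eqref{eq:wave}, \eqref{eq:p} and the definition of $Y$.
\end{proof}

We finally show that the exponent $3/4$ cannot be improved. The example is a conducting ring with a slit, at which $s$ vanishes quadratically. The magnetic flux through the ring decays and induces a voltage across the slit.

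\begin{theorem}\label{thm:sharp}
Let $\Omega=B(0,10)$, and let the material laws satisfy \eqref{eq:laws} with $\eps=\mu=I$. There are a scalar conductivity and arbitrarily small initial fields in $C_c^\infty(\Omega)$ such that {\rm(H)} holds and
\[
\limsup_{t\to\infty}t^{3/4}\|(E,H)(t)\|_{L^2}>0 .
\]
\end{theorem}

\begin{proof}
1) In cylindrical coordinates $(\varrho,\varphi,x_3)$, let $R_r$ be the solid torus $\{(\varrho-4)^2+x_3^2<r^2\}$. For $k\in\{1,2,3\}$, take axially symmetric functions $0\le\chi_k\in C_c^\infty(R_k)$ with $\chi_1\ne0$, $\chi_2=1$ on $R_1$, and $\chi_3=1$ on $R_2$. Let $s_0\ge0$ be smooth and positive exactly for $|x|>9$. We set
\[
\sigma=sI,\qquad s=s_0+\chi_2\sin^2(\varphi/2),\qquad A=\chi_3\nabla\varphi .
\]
Inside $\Omega$ the rays are straight lines of unit speed, so that geometric control holds. Choose $E_0=0$ and $\bB(\cdot,H_0)=\theta\curl A$ for a small $\theta>0$. These fields satisfy (H).

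Suppose that $\|u(t)\|=o(t^{-3/4})$. Since $\partial_E\bD$ and $\partial_H\bB$ are symmetric, $E\cdot\pt\bD+H\cdot\pt\bB$ is the time derivative of an energy density comparable to $|u|^2$. Hence $\int_t^\infty\|\cC u\|^2\dd t'\lesssim\|u(t)\|^2$. Summing over dyadic intervals, we see that $\mathcal E(t)=\int_0^tE\dd t'$ satisfies
\begin{equation}\label{eq:small}
\|s^{1/2}\mathcal E(t)-g\|=o(t^{-1/4}),\qquad\|\mathcal E(t)\|=o(t^{1/4})
\end{equation}
for some $g\in L^2$. Because of $\curl(\mathcal E-\theta A)=-\bB\to0$, estimate \eqref{eq:divcurl} shows
\begin{equation}\label{eq:dist}
\operatorname{dist}_{L^2}\big(\mathcal E(t)-\theta A,\nabla H^1_0(\Omega)\big)\to0 .
\end{equation}

2) The field $\bD+s\mathcal E$ is a curl. So $s^{1/2}g$ is orthogonal to $\nabla H^1_0(\Omega)$, and \eqref{eq:dist} yields $\|g\|^2=\theta\int s^{1/2}g\cdot A\dd x$. Let $\varphi_r$ be equal to $\varphi$ on $[0,2\pi-r]$ and return linearly to $0$ on $[2\pi-r,2\pi]$. Then $\chi_3\varphi_r\in H^1_0(\Omega)$ and $\|s^{1/2}(A-\nabla(\chi_3\varphi_r))\|^2\lesssim r$. Letting $r\to0$, we infer $g=0$.

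3) The field $J=\chi_1\nabla\varphi$ is divergence-free. Thus \eqref{eq:dist} implies that $\int\mathcal E(t)\cdot J\dd x$ tends to $\theta\int A\cdot J\dd x>0$. On the other hand, \eqref{eq:small} with $g=0$ leads to
\[
\Big|\int_\Omega\mathcal E(t)\cdot J\dd x\Big|\le\big\|(s+\tfrac1t)^{1/2}\mathcal E(t)\big\|\,\big\|(s+\tfrac1t)^{-1/2}J\big\|=o(t^{-1/4})\,O(t^{1/4}),
\]
which is a contradiction.
\end{proof}

\appendix
\section{A covering lemma}

A semialgebraic set or function is said to have \emph{bounded complexity} if it is described by a bounded number of polynomials of bounded degree. We use Kurdyka's decomposition into $L$-regular cells in its version with parameters, see Section~1 of \cite{KP}. It contains the following statement. Up to a null set, a bounded semialgebraic set in $\R^l$ of bounded complexity is a union of boundedly many open cells which, in suitable orthonormal coordinates, have the form
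\begin{equation}\label{eq:cell}
\{(x',x_l)\mid x'\in S',\ f_0(x')<x_l<f_1(x')\}.
\end{equation}
Here $S'$ and the $C^1$-functions $f_0,f_1$ are semialgebraic of bounded complexity, and $|\nabla f_0|$ and $|\nabla f_1|$ are bounded by a constant depending only on $l$.

\begin{lemma}\label{lem:cover}
Let $\eta>0$ and $\lambda\in(0,1]$. There are $J\le C_\eta\lambda^{-\eta}$ open sets $U_j\subset\Omega$ which cover $\Omega$ up to a set of measure at most $C_\eta\lambda^3$ and satisfy
\begin{equation}\label{eq:poincare}
\inf_{c\in\R}\int_{U_j}|f-c|\,s_\lambda\dd x\le C_\eta\int_{U_j}|\nabla f|\,s_\lambda\dd x
\end{equation}
for all Lipschitz functions $f$.
\end{lemma}

\begin{proof}
1) Let $S\subset\R^l$ be semialgebraic of bounded complexity and bounded diameter, and let $0<\theta\le1/2$. We claim that $S$ is covered, up to measure $O(\theta)$, by the images of $O(|\log\theta|^{l-1})$ injective $C^1$-maps $F\colon(0,1)^l\to S$ with
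\begin{equation}\label{eq:param}
|F'|\lesssim1,\qquad0<\sup|\det F'|\lesssim\inf|\det F'| .
\end{equation}
For $l=1$ the set consists of boundedly many intervals and points. For $l>1$ we may assume that $S$ is a cell \eqref{eq:cell}. We discard the part where $f_1-f_0\le\theta$. The rest of $S'$ is covered by $O(|\log\theta|)$ sets $S'_i=\{2^{-i}<f_1-f_0\le2^{1-i}\}$, to which the induction hypothesis applies. Each resulting map $\tilde F$ is extended by
\[
F(y',y_l)=\big(\tilde F(y'),\,(1-y_l)f_0(\tilde F(y'))+y_lf_1(\tilde F(y'))\big).
\]
This map satisfies \eqref{eq:param}, since $\det F'=((f_1-f_0)\circ\tilde F)\det\tilde F'$. The part above $S_i'$ which is missed has measure $O(2^{-i}\theta)$. So the claim is shown. By \eqref{eq:param}, the $L^1$-Poincar\'e inequality carries over from the cube to the image of $F$ with a bounded constant.

2) The set $\overline\Omega$ is a finite union of smooth diffeomorphic images of a closed cube. It thus suffices to treat a cube. Fix an integer $k>3/\eta$. We subdivide the cube into $O(\lambda^{-3/k})$ smaller ones, on each of which $s_\lambda$ differs by at most $\lambda/2$ from a Taylor polynomial $q$ of degree less than $k$. Then $q$ is comparable to $s_\lambda$ there. Each small cube splits into $O(1+|\log\lambda|)$ sets $\{2^i\le q<2^{i+1}\}$. They have bounded complexity, and $s_\lambda$ is constant on them up to a fixed factor. We apply step 1) to these sets with $\theta=\frac12\lambda^{3+\eta}$. The images of the resulting maps have all asserted properties.
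\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{BaL} D. M. Barnett and J. Lothe. Consideration of the existence of surface wave (Rayleigh wave) solutions in anisotropic elastic crystals. \emph{J. Phys. F} 4 (1974), 671--686.

\bibitem{BER} F. Bucci, M. Eller and N. Rotundo. Well-posedness and stability for a thermoelectromagnetic system. arXiv:2606.11124.

\bibitem{BDL} N. Burq, B. Dehman and J. Le Rousseau. Measure propagation along a $C^0$-vector field and wave controllability on a rough compact manifold. \emph{Anal. PDE} 17 (2024).

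\bibitem{BuL} N. Burq and G. Lebeau. Mesures de d\'efaut de compacit\'e, application au syst\`eme de Lam\'e. \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 817--870.

\bibitem{CM} A. Cialdea and V. Maz'ya. Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients. \emph{J. Math. Pures Appl.} 84 (2005), 1067--1100.

\bibitem{CJS} F. Colombini, E. Jannelli and S. Spagnolo. Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time. \emph{Ann. Scuola Norm. Sup. Pisa} 10 (1983), 291--312.

\bibitem{DL} R. Dautray and J.-L. Lions. \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~3. Springer, 1990.

\bibitem{El} M. Eller. Stability of the anisotropic Maxwell equations with a conductivity term. \emph{Evol. Equ. Control Theory} 8 (2019), 343--357.

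\bibitem{Ha} A. Haraux. S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire. \emph{J. Math. Pures Appl.} 68 (1989), 457--465.

\bibitem{KP} K. Kurdyka and A. Parusi\'nski. Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture. \emph{Adv. Stud. Pure Math.} 43 (2006), 137--177.

\bibitem{LPS} I. Lasiecka, M. Pokojovy and R. Schnaubelt. Exponential decay of quasilinear Maxwell equations with interior conductivity. \emph{NoDEA} 26 (2019). arXiv:1810.12390.

\bibitem{Leb} G. Lebeau. \'Equation des ondes amorties. In: \emph{Algebraic and Geometric Methods in Mathematical Physics}. Kluwer, 1996, 73--109.

\bibitem{NW} T. Nguyen and J.-N. Wang. Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media. \emph{Proc. Amer. Math. Soc.} 140 (2012), 595--605.

\bibitem{NiS} S. Nicaise and R. Schnaubelt. Maxwell equations with localized internal damping: strong and polynomial stability. 2025.

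\bibitem{NS1} R. Nutt and R. Schnaubelt. Exponential decay of the linear Maxwell system due to conductivity near the boundary. 2026.

\bibitem{NS2} R. Nutt and R. Schnaubelt. Exponential decay of the quasilinear Maxwell system caused by conductivity on a collar. arXiv preprint, November 2026.

\bibitem{Ph} K. D. Phung. Contr\^ole et stabilisation d'ondes \'electromagn\'etiques. \emph{ESAIM Control Optim. Calc. Var.} 5 (2000), 87--137.

\bibitem{PS} M. Pokojovy and R. Schnaubelt. Boundary stabilization of quasilinear Maxwell equations. \emph{J. Differential Equations} 268 (2020), 784--812.

\bibitem{Sp} M. Spitz. Local wellposedness of nonlinear Maxwell equations with perfectly conducting boundary conditions. \emph{J. Differential Equations} 266 (2019), 5012--5063.

\bibitem{Wak} S. Wakabayashi. Singularities of solutions of the Cauchy problem for symmetric hyperbolic systems. \emph{Comm. Partial Differential Equations} 9 (1984), 1147--1177.

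\bibitem{Wau} M. Waurick. Block operator matrix techniques for stability properties of hyperbolic equations. arXiv:2603.12005.

\bibitem{We} C. Weber. Regularity theorems for Maxwell's equations. \emph{Math. Methods Appl. Sci.} 3 (1981), 523--536.

\bibitem{Yo} Y. Yomdin. Volume growth and entropy. \emph{Israel J. Math.} 57 (1987), 285--300.

\bibitem{Zw} M. Zworski. \emph{Semiclassical Analysis}. Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
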